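\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\uBP}{\underline{BP}}
\newcommand{\rBP}{\widetilde{BP}}
\newcommand{\BPn}[1]{BP\langle #1\rangle}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}

\title[The Unstable Landweber Filtration]{The sharp unstable Landweber filtration \\ of a finite complex}
\author{Claude}
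\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finite complex $X$, we construct a filtration of $BP^{*}(X)$ by ideals closed under all unstable operations, in which every quotient is a cyclic module $BP^{*}/I_{n}$ on a generator of degree at least $2(p^{n}-1)/(p-1)$. This is the bound predicted by Boardman, Johnson and Wilson, and it is optimal. We deduce that the $n$-th $p$-local stable homotopy group of any space injects into the $n$-th homotopy group of the $E(n)$-localization of its suspension spectrum.
\end{abstract}

\maketitle

\section{Introduction and Statement of Main Results}\label{sec: intro}

Fix a prime $p$, and let $BP$ be the Brown-Peterson spectrum. We write
$$R = BP_{*} = \Zp[v_{1}, v_{2}, \dots]$$
for its coefficient ring, where the $v_{i}$ are the Hazewinkel generators, and we put $v_{0} = p$. In cohomology, multiplication by $v_{i}$ lowers degree by $2(p^{i}-1)$. For $n \geq 0$ we set
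$$I_{n} = (v_{0}, \dots, v_{n-1}), \qquad J_{n} = (v_{n}, v_{n+1}, \dots), \qquad s_{n} = \frac{p^{n}-1}{p-1}.$$
Thus $I_{0} = 0$, $s_{0} = 0$ and $s_{n+1} = s_{n} + p^{n}$. An \textit{unstable operation} is a natural transformation $r: BP^{m}(-) \to BP^{m'}(-)$ of functors on spaces with $r(0) = 0$. It need not be additive. A graded submodule or ideal of $BP^{*}(X)$ is called \textit{unstable} if it is closed under all unstable operations.

Let $X$ be a finite complex. By Landweber's theorem \cite{La 76}, the module $BP^{*}(X)$ has a finite filtration whose quotients are cyclic modules $R/I_{n}$. This holds for every finite spectrum, so it cannot restrict the degrees of the generators. For spaces there are restrictions, the first being Quillen's theorem \cite{Qu 71} that $BP^{*}(X)$ is generated in non-negative degrees. Boardman, Johnson and Wilson \cite[Theorem 21.12]{BJW 95} combined the two results. They showed that the filtration can be chosen so that the generator $x$ of each quotient $R/I_{n}$ satisfies
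\begin{equation}\label{eq: BJW bound}
\deg(x) \; \geq \; 2s_{n} - 1.
\end{equation}
Their motivation was Johnson's question, which asks whether a non-zero element of $BP_{n}(X)$ can be $v_{n}$-torsion. In the introduction to \cite{BJW 95} they observe that (\ref{eq: BJW bound}) is one less than the bound that this question suggests, and they propose that the bound for the cohomology of an actual space should be $2s_{n}$. An analogue of the better bound holds for the algebraic cobordism of smooth varieties, by work of Sechin \cite{Se 18}. That theory corresponds to the even degrees only, so the borderline case of (\ref{eq: BJW bound}) does not arise in it.

We prove the bound proposed in \cite{BJW 95}, at every prime.

\begin{theorem}[Main Theorem]\label{thm: Main}
Let $X$ be a finite CW complex. There is a filtration
$$0 = M_{0} \subset M_{1} \subset \dots \subset M_{N} = BP^{*}(X)$$
by unstable ideals, such that each $R$-module $M_{i}/M_{i-1}$ is generated by one element $x_{i}$, the annihilator of $x_{i}$ is $I_{n_{i}}$ for some $n_{i} \geq 0$, and
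$$\deg(x_{i}) \; \geq \; 2s_{n_{i}}.$$
\end{theorem}

The bound cannot be raised for any value of $n_{i}$; see Remark \ref{rem: sharp}. Although the gain over (\ref{eq: BJW bound}) is a single degree, it cannot be obtained for abstract unstable algebras. If $u$ generates $\rBP^{1}(S^{1})$, then the ideal $(pu)$ is unstable, and $BP^{*}(S^{1})/(pu)$ contains a copy of $R/p$ on a generator of degree $1 = 2s_{1}-1$. So the conclusion of Theorem \ref{thm: Main} is lost on passing to a badly chosen quotient. We isolate a condition that holds for spaces because of the Bockstein sequences of cobordism with singularities, and we show how to choose each term of the filtration so that the condition passes to the quotient.

Each $R/I_{n}$ has a Koszul resolution. Assembling these gives a topological form of the syzygy conjecture of Vishik \cite{Vi 15}, which was proved for algebraic cobordism in \cite{Se 18}.

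\begin{corollary}\label{cor: syzygies}
For a finite complex $X$, the module $BP^{*}(X)$ has a finite free resolution whose $t$-th term is generated by elements of degree at least $2t$.
\end{corollary}

Our second theorem is an application to stable homotopy groups. Let $L_{n}$ denote Bousfield localization with respect to the Johnson-Wilson theory $E(n)$. Hopkins and Ravenel \cite{HR 92} proved that suspension spectra are local with respect to the wedge of all the $E(n)$. The sharp bound determines which $E(n)$ is needed to detect a given stem.

\begin{theorem}\label{thm: localization}
Let $X$ be any based space. For $k \leq n$, the localization map
$$\pi_{k}(\Sigma^{\infty}X)_{(p)} \longrightarrow \pi_{k}(L_{n}\Sigma^{\infty}X)$$
is injective.
\end{theorem}

The range is optimal, since $K(\Z/p, n+1)$ is $E(n)$-acyclic \cite{RW 80}. Johnson's question itself concerns a different localization, and we do not treat it here.

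\subsection{Outline of Paper}
Section \ref{sec: background} recalls the two results on which we build, Wilson's splitting theorem and the Ravenel-Wilson calculation of the Hopf ring of $BP$. In Section \ref{sec: spherical} we study the modules that arise from the skeletal filtration of a space, and we reprove (\ref{eq: BJW bound}) for them in the form that we need. Theorem \ref{thm: Main} and Corollary \ref{cor: syzygies} are proved in Section \ref{sec: main}, and Theorem \ref{thm: localization} in Section \ref{sec: localization}. Two technical claims are stated in Section \ref{sec: background} and proved afterwards, in Sections \ref{sec: homomorphisms} and \ref{sec: projective}. Their proofs use nothing from Sections \ref{sec: spherical}--\ref{sec: localization}.

\section{Cobordism With Singularities and Unstable Operations}\label{sec: background}

We write $\uBP_{m}$ for the $m$-th space of the $\Omega$-spectrum $BP$, so that unstable operations are based maps between these spaces. An element of $R$ of homological degree $2l$ is said to have \textit{weight} $l$. Tensor products are over $R$, and elements of graded modules are taken to be homogeneous.

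\subsection{The spectra $\BPn{n}$}
For $n \geq -1$, introducing Baas-Sullivan singularities of types $v_{n+1}, v_{n+2}, \dots$ produces a $BP$-module spectrum $\BPn{n}$ with coefficients $R/J_{n+1}$, together with a module map $\rho_{n}: BP \to \BPn{n}$; see \cite{Ba 73} and \cite{JW 73}. For $n \geq 0$, consecutive theories are related by the Bockstein exact sequence
\begin{equation}\label{eq: bockstein}
\BPn{n}^{m}(Y) \longrightarrow \BPn{n-1}^{m}(Y) \longrightarrow \BPn{n}^{m+2p^{n}-1}(Y) \stackrel{v_{n}}{\longrightarrow} \BPn{n}^{m+1}(Y).
\end{equation}

\begin{theorem}[Wilson \cite{Wi 73, Wi 75}; see also \cite{BW 01}]\label{thm: Wilson}
For every $m \in \Z$, the $R$-module $BP_{*}(\uBP_{m})$ is free. If $m \leq 2s_{n+1}$, then $\rho_{n}: BP^{m}(Y) \to \BPn{n}^{m}(Y)$ is surjective for every space $Y$.
\end{theorem}

For $n = -1$ the second statement is trivial. We will use the following standard consequence.

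\begin{lemma}\label{lem: decomposition}
Let $n \geq 0$ and $m \leq 2s_{n+1}$. There are unstable operations $e$ and $r_{i}$, $i > n$, defined on $BP^{m}(-)$, such that:
\begin{enumerate}
\item[i.] $e(x) = 0$ whenever $\rho_{n}(x) = 0$;
\item[ii.] if $Y$ is a finite complex and $x \in BP^{m}(Y)$, then almost all $r_{i}(x)$ vanish and
$$x = e(x) + \sum_{i > n} v_{i}\, r_{i}(x).$$
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{thm: Wilson}, the map of $m$-th spaces induced by $\rho_{n}$ has a based homotopy section $\tau$. Put $e = \tau\circ\rho_{n}$, so that i.\ holds.

The module $H = \rBP_{*}(\uBP_{m})$ is free. Hence $BP\wedge \uBP_{m}$ is a wedge of suspensions of $BP$, and $\widetilde{E}^{*}(\uBP_{m}) = \Hom_{R}(H, E_{*})$ for every $BP$-module spectrum $E$. The class $\mathrm{id} - e$ is killed by $\rho_{n}$, so the corresponding homomorphism $H \to R$ has values in $J_{n+1}$. Write its value on each basis element as a finite combination of the $v_{i}$ with $i > n$. The coefficients define homomorphisms $r_{i}: H \to R$ with $\mathrm{id} - e = \sum v_{i}r_{i}$, the sum being finite on each basis element. If $Y$ is finite, the map $BP\wedge Y_{+} \to BP\wedge\uBP_{m}$ induced by $x$ factors through a finite subwedge, and ii.\ follows.
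\end{proof}

\subsection{A recollection from \cite{RW 77} of the Hopf ring}
For $k \in \Z$, let $\cQ^{k}$ be the module of indecomposables of the augmented $R$-algebra $BP_{*}(\uBP_{2k})$, where the product comes from loop addition. Let $\cQ^{k}_{l}$ be its part of homological degree $2l$. The multiplication of $BP$ makes $\cQ = \bigoplus_{k}\cQ^{k}$ into a commutative $R$-algebra.

A coefficient $\lambda \in R$ is a path component of one of these spaces, and $\eta(\lambda) = [\lambda] - [0]$ defines a second ring homomorphism $\eta: R \to \cQ$. Multiplication by $\eta(\lambda)$ is the map induced by the operation $x \mapsto \lambda x$. We put
$$w_{i} = \eta(v_{i}) \in \cQ^{1-p^{i}}_{0},$$
so that $w_{0} = p$. The complex orientation $\mathbb{CP}^{\infty} \to \uBP_{2}$ gives classes $b_{i} \in \cQ^{1}_{i}$ for $i \geq 1$. We write $b(x) = \sum b_{i}x^{i}$ and $a = b_{1}$. The class $a$ is the Hurewicz image of the unit $S^{2} \to \uBP_{2}$. Finally, let $F$ be the formal group law of $BP$, and let $F' = \eta_{*}F$.

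\begin{theorem}[Ravenel-Wilson \cite{RW 77}; see also \cite{BJW 95}]\label{thm: RW}
\mbox{}
\begin{enumerate}
\item[i.] Each $\cQ^{k}$ is a free $R$-module, and the homology suspension $\sigma$ identifies $BP_{*}(\uBP_{2k+1})$ with the exterior algebra on a shifted copy of $\cQ^{k}$.
\item[ii.] The algebra $\cQ$ is the quotient of $R[w_{1}, w_{2}, \dots, b_{1}, b_{2}, \dots]$ by the relations
$$b(F(x,y)) = F'(b(x), b(y)).$$
\end{enumerate}
\end{theorem}

Thus $\cQ$ carries the universal homomorphism between $p$-typical formal group laws. We record three consequences.

First, the maps
\begin{equation}\label{eq: suspensions}
\sigma: \cQ^{k} \longrightarrow \rBP_{*}(\uBP_{2k+1}), \qquad \sigma^{2}: \cQ^{k} \longrightarrow \rBP_{*}(\uBP_{2k+2})
\end{equation}
are split monomorphisms of $R$-modules. For $\sigma$ this is part i. For $\sigma^{2}$, consider the bar spectral sequence for the base component of $\uBP_{2k+2}$. By part i., its $E^{2}$-term is free and lies in even total degrees. So it collapses, and its first filtration, which is $\sigma^{2}\cQ^{k}$, is a summand.

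Second, inspection of monomials in the generators shows that
\begin{equation}\label{eq: connectivity}
\cQ^{k}_{l} = 0 \ \text{ for } l < \max(k, 0), \qquad \cQ^{k}_{k} = \Zp\cdot a^{k} \ \text{ for } k \geq 0.
\end{equation}

Third, the identity homomorphism of $F$ is classified by an $R$-algebra map $\varepsilon: \cQ \to R$ with $\varepsilon(w_{i}) = v_{i}$ and $\varepsilon(a) = 1$. In the same way, the universal strict isomorphism gives an $R$-algebra map $\cQ \to BP_{*}BP$ that takes $a$ to $1$ and $\eta$ to the right unit $\eta_{R}$.

\begin{lemma}\label{lem: relation}
For $n \geq 0$ we have $a^{s_{n+1}-1}w_{n} \equiv a^{s_{n}}v_{n}$ modulo $I_{n}\cQ$.
\end{lemma}

\begin{proof}
For $n = 0$ both sides equal $p$. Let $n \geq 1$. By induction, $a^{s_{n}-1}w_{i} \in I_{n}\cQ$ for all $i < n$. The coefficient of $x^{p^{n}}$ in the equation $b([p]_{F}(x)) = [p]_{F'}(b(x))$ gives
$$av_{n} \equiv a^{p^{n}}w_{n} \mod (v_{0}, \dots, v_{n-1}, w_{0}, \dots, w_{n-1}).$$
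Now multiply by $a^{s_{n}-1}$.
\end{proof}

\begin{defn}
For $n \geq 0$ we put $\cQ(n) = \cQ/(w_{n+1}, w_{n+2}, \dots)$. We also put $\cQ(\infty) = \cQ$.
\end{defn}

We need two facts about these rings. The first is an algebraic form of Wilson's theorem, and is proved in Section \ref{sec: projective}.

\begin{claim}\label{claim: projective}
If $n \geq 0$ and $k \leq s_{n+1}-1$, then $\cQ(n)^{k}$ is a projective graded $R$-module.
\end{claim}

The second is proved in Section \ref{sec: homomorphisms}, by a dimension count on a variety of homomorphisms of formal group laws.

\begin{claim}\label{claim: injective}
Let $0 \leq i \leq j \leq n \leq \infty$ with $j$ finite, and let $\kappa_{i}$ be the fraction field of $R/I_{i}$. Then multiplication by $w_{j}$ is injective on $\kappa_{i}\otimes\cQ(n)$.
\end{claim}

\section{Spherical Modules}\label{sec: spherical}

\subsection{Operations on a wedge of spheres}
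Let $S$ be a finite wedge of spheres of one dimension $d \geq 1$. Let $A = \rBP^{*}(S)$, with its standard basis $\{u_{\alpha}\}$. The degrees occurring in $A$ all have the parity of $d$, and it is convenient to reindex them. We say that an element of degree $2k+1$ or $2k+2$ has \textit{level} $k$. Multiplication by $v_{i}$ lowers the level by $p^{i}-1$.

Let $\ell \geq 0$ be the level of the $u_{\alpha}$. For $x = \sum\lambda_{\alpha}u_{\alpha}$ of level $k$, we define
$$\delta(x) = \sum_{\alpha} u_{\alpha}\otimes a^{\ell}\eta(\lambda_{\alpha}) \; \in \; A\otimes\cQ^{k}.$$

\begin{lemma}\label{lem: unstable submodules}
A graded submodule $K \subset A$ is unstable if and only if $\delta(K) \subset K\otimes\cQ$.
\end{lemma}

\begin{proof}
Let $x = \sum\lambda_{\alpha}u_{\alpha}$ have degree $m$ and level $k$, and put $\nu = m - 2k = d - 2\ell \in \{1,2\}$. The restriction of $x: S \to \uBP_{m}$ to the $\alpha$-th sphere is adjoint to a map $S^{2\ell} \to \uBP_{2k}$. This map is the product of $\lambda_{\alpha}$ with $\ell$ copies of the unit $S^{2} \to \uBP_{2}$. The Hurewicz image of the restriction is therefore $\sigma^{\nu}(a^{\ell}\eta(\lambda_{\alpha}))$. Hence, for an operation $r \in \rBP^{*}(\uBP_{m})$,
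$$r(x) = \pm\sum_{\alpha}\big\langle r, \, \sigma^{\nu}(a^{\ell}\eta(\lambda_{\alpha}))\big\rangle\, u_{\alpha}.$$
By (\ref{eq: suspensions}), every graded homomorphism $\varphi: \cQ^{k} \to R$ has the form $\langle r, \sigma^{\nu}(-)\rangle$. So the elements $r(x)$ are exactly the elements $(1\otimes\varphi)\delta(x)$. Since $\cQ^{k}$ is free, they all lie in $K$ if and only if $\delta(x) \in K\otimes\cQ^{k}$.
\end{proof}

\begin{defn}
A \textit{spherical module} is a quotient $M = L/K$, where $K \subset L \subset A$ are unstable submodules for some $S$ as above. We write $M_{[k]}$ for its part of level $k$.
\end{defn}

By Lemma \ref{lem: unstable submodules} and the freeness of $\cQ$, a spherical module inherits additive maps
$$\delta: M_{[k]} \longrightarrow \sum_{l} M_{[l]}\otimes\cQ^{k}_{l} \; \subset \; M\otimes\cQ^{k},$$
and these satisfy
\begin{equation}\label{eq: delta rules}
\delta(\lambda x) = \delta(x)\,\eta(\lambda), \qquad (1\otimes\varepsilon)\delta(x) = x.
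\end{equation}
We call a graded submodule $P \subset M$ \textit{unstable} if $\delta(P) \subset P\otimes\cQ$. This means that its preimage in $A$ is unstable, so $P$ and $M/P$ are then spherical as well. The levels occurring in $M$ are bounded above, and $\bigoplus_{k \geq 0}M_{[k]}$ is a finitely generated $\Zp$-module.

\subsection{Primitive elements}
Let $M$ be a spherical module. This subsection follows the strategy of \cite{BJW 95}, which is to start from an element of top degree and multiply it by suitable powers of $v_{0}, v_{1}, \dots$.

\begin{defn}
An element $y \in M$ of level $k$ is \textit{primitive} if $k \geq 0$ and $\delta(y) = y\otimes a^{k}$.
\end{defn}

If $y$ is primitive, then $Ry$ is an unstable submodule by (\ref{eq: delta rules}).

\begin{lemma}\label{lem: top level}
If $M \neq 0$, then every element of the highest non-zero level of $M$ is primitive. In particular, that level is non-negative.
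\end{lemma}

\begin{proof}
Let $y \neq 0$ have the highest level $k$. By (\ref{eq: connectivity}), $\delta(y) \in M_{[k]}\otimes\cQ^{k}_{k}$. Since $\delta(y) \neq 0$ by (\ref{eq: delta rules}), we get $k \geq 0$ and $\delta(y) = y'\otimes a^{k}$ for some $y'$. Applying $\varepsilon$ gives $y' = y$.
\end{proof}

\begin{lemma}\label{lem: primitives}
Let $y \in M$ be a non-zero primitive element of level $k$, and let $n \geq 0$.
\begin{enumerate}
\item[i.] If $k \leq s_{n+1}-1$, then the image of $\delta(y)$ in $M\otimes\cQ(n)^{k}$ is non-zero, and $y \notin J_{n+1}M$.
\item[ii.] If $y$ is $v_{n}$-torsion, then $k \geq s_{n+1}-1$.
\item[iii.] If $I_{n}y = 0$ and $k \geq s_{n+1}-1$, then $v_{n}y$ is primitive.
\item[iv.] If $I_{n}y = 0$ and $y$ is not $v_{n}$-torsion, then the annihilator of $y$ is $I_{n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
i. The map $\cQ(n)^{k} \to R/J_{n+1}$ induced by $\varepsilon$ lifts to a graded map $\cQ(n)^{k} \to R$, by Claim \ref{claim: projective}. The lift takes $a^{k}$ to $1$, because $J_{n+1}$ is zero in weight $0$. Hence $y\otimes a^{k} \neq 0$ in $M\otimes\cQ(n)^{k}$. On the other hand, $\delta(J_{n+1}M)$ maps to zero in $M\otimes\cQ(n)$ by (\ref{eq: delta rules}).

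ii. For $n = 0$ there is nothing to prove. Suppose that $n \geq 1$ and $k \leq s_{n+1}-2$. For each $k' \leq k$, consider the sequence
$$0 \longrightarrow \cQ(n)^{k'} \stackrel{w_{n}}{\longrightarrow} \cQ(n)^{k'-p^{n}+1} \longrightarrow \cQ(n-1)^{k'-p^{n}+1} \longrightarrow 0.$$
Since $k'-p^{n}+1 \leq s_{n}-1$, all three terms are projective by Claim \ref{claim: projective}. The first map is injective by the case $i = 0$ of Claim \ref{claim: injective}. So the sequence is split exact, and every power of $w_{n}$ is injective on $M\otimes\cQ(n)^{k}$. But $v_{n}^{N}y = 0$ implies $\delta(y)w_{n}^{N} = 0$, which contradicts i.

iii. By Lemma \ref{lem: relation},
$$\delta(v_{n}y) = y\otimes a^{k}w_{n} = y\otimes a^{k-p^{n}+1}v_{n} = v_{n}y\otimes a^{k-p^{n}+1},$$
and $k-p^{n}+1 \geq s_{n} \geq 0$.

iv. Let $\mathfrak{a}$ be the annihilator. If $\lambda \in \mathfrak{a}$, then $y\otimes a^{k}\eta(\lambda) = 0$, and so $y\otimes\eta_{R}(\lambda) = 0$ in $M\otimes BP_{*}BP$. Since $BP_{*}BP$ is flat, $\eta_{R}(\lambda) \in \mathfrak{a}\cdot BP_{*}BP$. Thus $\mathfrak{a}$ is an invariant ideal. If $\mathfrak{a} \neq I_{n}$, then a non-zero element of least weight in $\mathfrak{a}/I_{n}$ is fixed by $\eta_{R}$. By the theorem of Landweber and Morava \cite[Theorem 4.3.2]{Ra 86}, it is a unit multiple of a power of $v_{n}$. This contradicts the assumption on $y$.
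\end{proof}

\begin{proposition}[Compare \cite{BJW 95}]\label{prop: weak filtration}
Every non-zero spherical module contains a primitive element whose annihilator is $I_{n}$ for some $n$. Any such element has level at least $\max(s_{n}-1, 0)$. Every spherical module has a finite filtration by unstable submodules, in which each quotient is generated by such an element.
\end{proposition}

\begin{proof}
By Lemma \ref{lem: top level} there is a non-zero primitive element, and it is killed by $I_{0} = 0$. Suppose that $y \neq 0$ is primitive and $I_{n}y = 0$. If $y$ is not $v_{n}$-torsion, then we are done by Lemma \ref{lem: primitives}.iv. Otherwise, parts ii.\ and iii.\ of that lemma show that all the non-zero elements $v_{n}^{N}y$ are primitive and have level at least $s_{n+1}-1$. The last of them is killed by $I_{n+1}$, and we repeat the argument with it. The process stops because the levels of $M$ are bounded above.

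The bound on the level follows from Lemma \ref{lem: primitives}.ii. To obtain the filtration, divide by the submodule generated by such an element and continue. Each step enlarges a submodule of the noetherian $\Zp$-module $\bigoplus_{k \geq 0}M_{[k]}$, so there are finitely many steps.
\end{proof}

\subsection{Torsion submodules}
We write $T_{j}M$ for the submodule of $v_{j}$-torsion elements of $M$.

\begin{lemma}\label{lem: torsion}
Let $M$ be a spherical module and let $j \geq 0$.
\begin{enumerate}
\item[i.] Multiplication by $w_{j}$ is injective on $v_{j}^{-1}M\otimes\cQ$. It is also injective on $v_{j}^{-1}M\otimes\cQ(j)^{k}$ for $k \leq s_{j+1}-1$.
\item[ii.] The submodule $T_{j}M$ is unstable.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases of i., $w_{j}$ is a map between projective $R$-modules. By Proposition \ref{prop: weak filtration}, it therefore suffices to prove the statement with $M$ replaced by $R/I_{i}$. The module $v_{j}^{-1}R/I_{i}$ is zero for $i > j$, and it embeds in $\kappa_{i}$ for $i \leq j$. So i.\ follows from Claim \ref{claim: injective}.

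If $v_{j}^{N}x = 0$, then $\delta(x)w_{j}^{N} = 0$. By i., $\delta(x)$ lies in the kernel of $M\otimes\cQ \to v_{j}^{-1}M\otimes\cQ$, which is $T_{j}M\otimes\cQ$.
\end{proof}

\section{The Main Theorem}\label{sec: main}

\subsection{The Bockstein condition}
The property that distinguishes the cohomology of a space from its quotients is the following.

\begin{defn}
Let $n \geq 0$. A spherical module $M$ satisfies condition $(B_{n})$ if, for every $x \in M$ of level $s_{n+1}-1$,
$$v_{n}x \in J_{n+1}M \quad \Longrightarrow \quad x \in J_{n+1}M.$$
We call $M$ \textit{admissible} if it satisfies $(B_{n})$ for all $n \geq 0$.
\end{defn}

\begin{lemma}\label{lem: torsion free}
If $M$ is spherical and $T_{j}M = 0$, then $M$ satisfies $(B_{j})$.
\end{lemma}

\begin{proof}
Let $x$ have level $k = s_{j+1}-1$, and suppose that $v_{j}x \in J_{j+1}M$. By (\ref{eq: delta rules}), $\delta(x)w_{j} = 0$ in $M\otimes\cQ(j)$. Since $M$ embeds in $v_{j}^{-1}M$ and $\cQ(j)^{k}$ is projective, Lemma \ref{lem: torsion}.i shows that $\delta(x) = 0$ in $M\otimes\cQ(j)^{k}$. Applying $\varepsilon: \cQ(j) \to R/J_{j+1}$, we find that $x = 0$ in $M/J_{j+1}M$.
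\end{proof}

The next proposition is the inductive step in the construction of the filtration.

\begin{proposition}\label{prop: step}
Let $M \neq 0$ be admissible. Then there are an integer $j \geq 0$ and a primitive element $z \in M$, with annihilator $I_{j}$ and of level at least $s_{j}$, such that $M/Rz$ is admissible.
\end{proposition}

\begin{proof}
By Proposition \ref{prop: weak filtration}, $T_{j}M = 0$ for large $j$. Let $j \geq 0$ be the least integer with $T_{j}M = 0$. We choose $z$ as follows.

Suppose that $j = 0$. The highest level of $M$ is then a finitely generated free $\Zp$-module, and we take $z$ in it with $z \notin pM$. By Lemmas \ref{lem: top level} and \ref{lem: primitives}.iv, $z$ is primitive with annihilator $I_{0}$, and its level is at least $s_{0} = 0$.

Suppose that $j \geq 1$. Then $T_{j-1}M$ is non-zero, and it is spherical by Lemma \ref{lem: torsion}.ii. So it contains a primitive element with annihilator $I_{n}$ for some $n$. This element is $v_{j-1}$-torsion but not $v_{j}$-torsion, which forces $n = j$. Among all primitive elements of $M$ with annihilator $I_{j}$, we take $z$ of maximal level. That level is at least $s_{j}-1$. If it were equal to $s_{j}-1$, then $(B_{j-1})$ and the equation $v_{j-1}z = 0$ would give $z \in J_{j}M$, contrary to Lemma \ref{lem: primitives}.i. So the level is at least $s_{j}$.

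Let $k$ be the level of $z$, and put $M' = M/Rz$. We verify $(B_{n})$ for $M'$. Let $x \in M$ have level $s_{n+1}-1$, so that $v_{n}x$ has level $s_{n}$, and suppose that
\begin{equation}\label{eq: relation in quotient}
v_{n}x \equiv \lambda z \mod J_{n+1}M,
\end{equation}
where $\lambda \in R$ has weight $k - s_{n}$. We must show that $x \in Rz + J_{n+1}M$. This holds whenever
\begin{equation}\label{eq: lambda}
\lambda \in I_{j} + J_{n}.
\end{equation}
Indeed, we can then write $\lambda \equiv v_{n}\lambda'$ modulo $I_{j}+J_{n+1}$, and apply condition $(B_{n})$ for $M$ to the element $x - \lambda' z$. There are three cases.

\smallskip
\noindent\textit{Case 1: $n > j$.}
Let $D = v_{j}^{-1}R/J_{n}$. For $i \leq j$ the sequence $v_{0}, \dots, v_{i-1}$ is regular on $D$. For $i > j$ the element $v_{j}$ kills $R/I_{i}$ and is invertible on $D$. Hence $\Tor_{1}^{R}(R/I_{i}, D) = 0$ for all $i$. By Proposition \ref{prop: weak filtration}, $\Tor_{1}^{R}(M', D) = 0$, and so $Rz\otimes D \to M\otimes D$ is injective. By (\ref{eq: relation in quotient}) we have $\lambda z \in J_{n}M$. Therefore $\lambda$ vanishes in $v_{j}^{-1}R/(I_{j}+J_{n})$. Since $v_{j}$ is not a zero divisor in $R/(I_{j}+J_{n})$, we obtain (\ref{eq: lambda}).

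\smallskip
\noindent\textit{Case 2: $n \leq j$ and $k > s_{n}$.}
Here $I_{j}+J_{n} = (p, v_{1}, v_{2}, \dots)$ and $\lambda$ has positive weight, so (\ref{eq: lambda}) holds.

\smallskip
\noindent\textit{Case 3: $n = j$ and $k = s_{j}$.}
Since $k \geq s_{j}$, this is the only remaining possibility. By Lemma \ref{lem: torsion free}, it is enough to show that $T_{j}M' = 0$. Suppose otherwise. By Lemmas \ref{lem: torsion}.ii, \ref{lem: top level} and \ref{lem: primitives}.ii, the module $T_{j}M'$ has a non-zero element of level at least $s_{j+1}-1$.

If $j = 0$, then $k = 0$ is the highest level of $M$. So this element is a non-zero $p$-torsion element of $M_{[0]}/\Zp z$. That module is torsion-free because $z \notin pM$, a contradiction.

If $j \geq 1$, let $P \subset M$ be the preimage of $T_{j}M'$, which is an unstable submodule. Every element of $P$ is carried into $Rz$ by a power of $v_{j}$. Since $T_{j}M = 0$, it follows that $I_{j}P = 0$. Let $z' \neq 0$ lie in the highest level of $P$. It is primitive by Lemma \ref{lem: top level}, and its annihilator is $I_{j}$ by Lemma \ref{lem: primitives}.iv. Its level is at least $s_{j+1}-1 = s_{j}+p^{j}-1 > k$. This contradicts the choice of $z$.
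\end{proof}

\begin{corollary}\label{cor: strong filtration}
An admissible module has a finite filtration by unstable submodules, in which each quotient is a cyclic module $R/I_{n}$ on a generator of level at least $s_{n}$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop: step} repeatedly. The process stops for the same reason as in Proposition \ref{prop: weak filtration}.
\end{proof}

\subsection{The skeletal filtration}
We may treat the components of $X$ one at a time. So we assume that $X$ is connected and, after a homotopy equivalence, that it has a single vertex. For $d \geq 1$, let $\Phi^{d}$ be the kernel of the restriction $BP^{*}(X) \to BP^{*}(X^{d-1})$ to the $(d-1)$-skeleton. Restriction to $X^{d}$ identifies $\Phi^{d}/\Phi^{d+1}$ with an unstable submodule
$$G^{d} \subset BP^{*}(X^{d}).$$

Put $S = X^{d}/X^{d-1}$. Let $L$ be the image of $\rBP^{*}(X/X^{d-1})$ in $\rBP^{*}(S)$, and let $K$ be the kernel of $L \to BP^{*}(X^{d})$. Both are unstable, by naturality of operations, and $G^{d} \cong L/K$. Thus $G^{d}$ is a spherical module.

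\begin{lemma}\label{lem: geometric}
If $d$ is odd, then $G^{d}$ is admissible.
\end{lemma}

\begin{proof}
Let $x \in G^{d}$ have level $s_{n+1}-1$, and suppose that $v_{n}x \in J_{n+1}G^{d}$. Since $d$ is odd, the degree of $x$ is $2s_{n+1}-1 = 2s_{n}+2p^{n}-1$. The composite $\rho_{n}\circ v_{i}$ is null for $i > n$, so $v_{n}\rho_{n}(x) = 0$ in $\BPn{n}^{*}(X^{d})$.

Consider the sequence (\ref{eq: bockstein}) with $Y = X^{d}$ and $m = 2s_{n}$. Its first map is surjective, because $\rho_{n-1}$ factors through it and is surjective by Theorem \ref{thm: Wilson}. Its last map is therefore injective, and so $\rho_{n}(x) = 0$. Lemma \ref{lem: decomposition} now gives $x = \sum_{i > n}v_{i}r_{i}(x)$. Each $r_{i}(x)$ lies in $G^{d}$, so $x \in J_{n+1}G^{d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: Main}]
The quotient $BP^{*}(X)/\Phi^{1}$ is free on a generator of degree $0 = 2s_{0}$, and $\Phi^{d} = 0$ for $d > \dim(X)$. It remains to filter each $G^{d}$.

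If $d$ is even, we use Proposition \ref{prop: weak filtration}. A generator with annihilator $I_{n}$ has level at least $s_{n}-1$, and hence degree at least $2s_{n}$. If $d$ is odd, we use Lemma \ref{lem: geometric} and Corollary \ref{cor: strong filtration}. A generator with annihilator $I_{n}$ then has level at least $s_{n}$, and hence degree at least $2s_{n}+1$.

By Lemma \ref{lem: unstable submodules}, every term of these filtrations is the image of an unstable submodule of $\rBP^{*}(S)$. Its preimage in $\Phi^{d}$ is therefore closed under all unstable operations. This preimage is an ideal, because it is an $R$-submodule containing $\Phi^{d+1}$, while $BP^{*}(X) = R\oplus\Phi^{1}$ and $\Phi^{1}\cdot\Phi^{d} \subset \Phi^{d+1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: syzygies}]
Consider the Koszul resolution of a module $R/I_{n}$ whose generator has degree at least $2s_{n}$. For $t \leq n$, the generators of its $t$-th term have degree at least
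$$2s_{n} - \sum_{i=n-t}^{n-1}2(p^{i}-1) \; = \; 2s_{n-t} + 2t \; \geq \; 2t.$$
Now apply the horseshoe lemma to the filtration of Theorem \ref{thm: Main}.
\end{proof}

\section{Localization of Suspension Spectra}\label{sec: localization}

In this section all spectra are $p$-local. Let $C_{n}Y$ be the fibre of $Y \to L_{n}Y$, and put $C_{-1}Y = Y$. Define $BP$-module spectra $\mathsf{N}^{n}$ by $\mathsf{N}^{0} = BP$ and the cofibre sequences
\begin{equation}\label{eq: chromatic}
\mathsf{N}^{n} \longrightarrow v_{n}^{-1}\mathsf{N}^{n} \longrightarrow \mathsf{N}^{n+1}.
\end{equation}
The homotopy of $\mathsf{N}^{n}$ is the module $N^{n} = R/(v_{0}^{\infty}, \dots, v_{n-1}^{\infty})$. We use two results from \cite[Section 6]{Ra 84} and \cite[Chapters 7 and 8]{Ra 92}. The functor $L_{n}$ is smashing. Moreover, there are equivalences
$$BP\wedge C_{n-1}Y \; \simeq \; \Sigma^{-n}\mathsf{N}^{n}\wedge Y,$$
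under which $C_{n}Y \to C_{n-1}Y$ corresponds to the boundary map of (\ref{eq: chromatic}).

To pass from cohomology to homology we use the duality spectral sequence, as suggested in \cite{BJW 95}.

\begin{proposition}\label{prop: zero map}
Let $X$ be a space and let $Y = \Sigma^{\infty}X_{+}$. For $n \geq 0$ and $k \leq n$, the map
$$BP_{k}(C_{n}Y) \longrightarrow BP_{k}(C_{n-1}Y)$$
is zero.
\end{proposition}

\begin{proof}
Both sides commute with filtered colimits, so we may assume that $X$ is a finite complex. There is a spectral sequence \cite{Ad 69}
$$\Ext^{t}_{R}(BP^{*}(X), N^{n}) \; \Longrightarrow \; \mathsf{N}^{n}_{*}(X),$$
whose edge homomorphism is the Kronecker pairing. It has finitely many non-zero lines, by Corollary \ref{cor: syzygies}. A class in $\Ext^{t}$ represented by a homomorphism that raises homological degree by $h$ contributes to $\mathsf{N}^{n}_{h-t}(X)$.

We compute these groups for a module $R/I_{j}$ on a generator of degree $g \geq 2s_{j}$, using its Koszul resolution. For $i < n$, the element $v_{i}$ acts surjectively on the submodule of $N^{n}$ killed by $I_{i}$. Hence $\Ext^{t}_{R}(R/I_{j}, N^{n}) = 0$ for $t > 0$ and $j \leq n$. The submodule killed by $I_{n}$ is a copy of $R/I_{n}$, generated by $(v_{0}\cdots v_{n-1})^{-1}$, and the sequence $v_{n}, v_{n+1}, \dots$ is regular on it. For $j > n$, the only non-zero group therefore has $t = j-n$. It is a cyclic module, and its generator has
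$$h \; = \; g - \sum_{i < j}2(p^{i}-1) \; = \; g - 2s_{j} + 2j.$$
So this group contributes only in degrees at least
\begin{equation}\label{eq: contribution}
h - t \; = \; (g - 2s_{j}) + j + n \; \geq \; 2n+1.
\end{equation}

By Theorem \ref{thm: Main}, the lines with $t > 0$ contribute nothing in degrees $q \leq 2n$. So $\mathsf{N}^{n}_{q}(X)$ embeds in $\Hom_{R}(BP^{*}(X), N^{n})$, and $v_{n}$ acts injectively on this module. Hence $\mathsf{N}^{n}_{q}(X) \to v_{n}^{-1}\mathsf{N}^{n}_{q}(X)$ is injective, and the boundary map $\mathsf{N}^{n+1}_{q+1}(X) \to \mathsf{N}^{n}_{q}(X)$ is zero. Now take $q = n+k$.
\end{proof}

\begin{remark}\label{rem: sharp}
This argument shows that the bound in Theorem \ref{thm: Main} is optimal for each $I_{j}$. For $j = 0$, take $X$ to be a point. Let $j = n+1 \geq 1$, and suppose that the filtration could always be chosen with $g > 2s_{j}$ for the quotients $R/I_{j}$. Then the left side of (\ref{eq: contribution}) would be at least $2n+2$ for all quotients, and Proposition \ref{prop: zero map} would hold for $k = n+1$. The map $BP_{n+1}(Y) \to BP_{n+1}(L_{n}Y)$ would then be injective. This is false for $X = K(\Z/p, n+1)$.
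\end{remark}

We finish by lifting through the Adams-Novikov tower, as Hopkins and Ravenel do in their proof of chromatic convergence for finite spectra \cite[Chapter 8]{Ra 92}.

\begin{proof}[Proof of Theorem \ref{thm: localization}]
The spectrum $\Sigma^{\infty}X$ is a retract of $Y = \Sigma^{\infty}X_{+}$. So it suffices to show that $\pi_{k}(C_{n}Y) \to \pi_{k}(Y)$ is zero for $k \leq n$.

Let $E$ be the fibre of the unit $S^{0} \to BP$. It is bounded below, and its homology is free over $\Zp$ and begins in degree $2p-3 \geq 1$. Hence $E^{\wedge t}$ is $(t-1)$-connected, and $BP\wedge E^{\wedge t}$ is a wedge of spectra $\Sigma^{i}BP$ with $i \geq t$. For $0 \leq t \leq n$, Proposition \ref{prop: zero map} therefore shows that the map
$$BP_{k}(E^{\wedge t}\wedge C_{n-t}Y) \longrightarrow BP_{k}(E^{\wedge t}\wedge C_{n-t-1}Y)$$
is zero. It follows that the image in $\pi_{k}(E^{\wedge t}\wedge C_{n-t-1}Y)$ of any element of $\pi_{k}(E^{\wedge t}\wedge C_{n-t}Y)$ lifts to $\pi_{k}(E^{\wedge(t+1)}\wedge C_{n-t-1}Y)$. By induction on $t$, the image in $\pi_{k}(Y)$ of any element of $\pi_{k}(C_{n}Y)$ lifts to $\pi_{k}(E^{\wedge(n+1)}\wedge Y)$. This group is zero, since $k \leq n$.
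\end{proof}

\section{Homomorphisms of Formal Group Laws}\label{sec: homomorphisms}

Here we prove Claim \ref{claim: injective}. By Theorem \ref{thm: RW}.ii, a map of $\kappa_{i}$-algebras out of $\kappa_{i}\otimes\cQ(n)$ is the same as a pair $(F', \gamma)$. In this pair, $F'$ is a $p$-typical formal group law whose parameters $w_{l}$ vanish for $l > n$, and $\gamma: F \to F'$ is a homomorphism. Gradings play no role in this section.

If $i = 0$, then $\kappa_{0}$ has characteristic zero, and the homomorphisms are exactly the series $\exp_{F'}(a\log_{F}(x))$. So the ring is a polynomial ring on $a$ and the $w_{l}$, and the claim is clear.

From now on $1 \leq i \leq j \leq n$. It suffices to prove the claim after extending scalars to an algebraic closure $\kappa$ of $\kappa_{i}$. Over $\kappa$ the law $F$ has height $i$. By Lazard's classification, we may replace it by the Honda law $H$, which is $p$-typical with $[p]_{H}(x) = x^{p^{i}}$.

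\subsection{Equations}
We use Cartier theory, for which we refer to \cite{Ha 78}. The $p$-typical curves of $F'$ are the formal sums
$$\gamma(x) = {\sum_{t \geq 0}}^{F'} c_{t}x^{p^{t}},$$
and the coefficients $c_{t}$ are unique. Write $\mathbf{F}$ and $\mathbf{V}$ for the Frobenius and Verschiebung operators on curves. The Cartier module of $H$ is generated by the identity curve, subject to the single relation that $\mathbf{F} - \mathbf{V}^{i-1}$ kills it. So the homomorphisms $H \to F'$ are the $p$-typical curves with $\mathbf{F}\gamma = \mathbf{V}^{i-1}\gamma$. The operator $\mathbf{V}$ is injective, and $\mathbf{V}\mathbf{F} = p$ in characteristic $p$. The condition is therefore equivalent to $p\gamma = \mathbf{V}^{i}\gamma$, that is, to
\begin{equation}\label{eq: curve}
[p]_{F'}(\gamma(x)) = \gamma(x^{p^{i}}).
\end{equation}

The curve $p\gamma - \mathbf{V}^{i}\gamma$ is $p$-typical and has no linear term. Write it as $\sum^{F'}_{t \geq 1}g_{t}x^{p^{t}}$. The equations $g_{1} = \dots = g_{u} = 0$ say that (\ref{eq: curve}) holds modulo $x^{p^{u}+1}$. Since $[p]_{F'}(y)$ is a power series in $y^{p}$, the polynomials $g_{1}, \dots, g_{u}$ involve only $w_{1}, \dots, w_{u}$ and $c_{0}, \dots, c_{u-1}$. Hence $\kappa\otimes\cQ(n)$ is the colimit, over $u \geq j$, of the rings
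$$D_{u} = \kappa[w_{1}, \dots, w_{q}, c_{0}, \dots, c_{u-1}]/(g_{1}, \dots, g_{u}), \qquad q = \min(n, u).$$

\subsection{A dimension count}

\begin{lemma}\label{lem: dimension}
For $u \geq j$, the common zero set $Z \subset \kappa^{q+u}$ of $g_{1}, \dots, g_{u}$ and $w_{j}$ has dimension at most $q-1$.
\end{lemma}

\begin{proof}
We first bound the fibre of $Z$ over a point $w \in \kappa^{q}$. Let $h$ be the height of the corresponding law $F'$. This is the least index with $w_{h} \neq 0$, or $\infty$ if $w = 0$. Put $\mu = \min(h, i)$.

Take two points of the fibre that have the same coordinates $c_{0}, \dots, c_{t-1}$, and whose coordinates $c_{t}$ differ by $\xi$. The formal difference of the two curves has the form $\xi x^{p^{t}} + \cdots$. Both sides of (\ref{eq: curve}) are additive in $\gamma$, so this difference also satisfies (\ref{eq: curve}) modulo $x^{p^{u}+1}$. If $t \leq u - \mu$, we may compare the coefficients of $x^{p^{t+\mu}}$. We obtain
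$$w_{h}\xi^{p^{h}} = 0 \ \text{ if } h < i, \qquad w_{h}\xi^{p^{h}} = \xi \ \text{ if } h = i, \qquad \xi = 0 \ \text{ if } h > i.$$
Each of these equations has finitely many solutions. So the coordinates $c_{0}, \dots, c_{u-\mu}$ take finitely many values on the fibre, and the fibre has dimension at most $\mu - 1$.

Now stratify the hyperplane $w_{j} = 0$ in $\kappa^{q}$ by the height $h$, which cannot equal $j$.
\begin{enumerate}
\item[i.] If $h < j$, the stratum has dimension $q-h$, and the fibres have dimension at most $h-1$.
\item[ii.] If $j < h \leq q$, the stratum has dimension $q-h+1$, and the fibres have dimension at most $i-1 \leq h-2$.
\item[iii.] If $h = \infty$, the stratum is a point, and the fibre has dimension at most $i-1 \leq q-1$.
\end{enumerate}
In each case the sum of the two dimensions is at most $q-1$.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim: injective}]
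By Lemma \ref{lem: dimension}, the $u+1$ polynomials $g_{1}, \dots, g_{u}, w_{j}$ cut out a subset of codimension at least $u+1$. They therefore form a regular sequence in the local ring of $\kappa^{q+u}$ at every point of $Z$. At all other maximal ideals of $D_{u}$, the element $w_{j}$ is a unit. So multiplication by $w_{j}$ is injective on each $D_{u}$, and hence on the colimit.
\end{proof}

\section{Proof of Claim \ref{claim: projective}}\label{sec: projective}

Let $k \leq s_{n+1}-1$ and put $m = 2k+2$. Then $m \leq 2s_{n+1}$, so Lemma \ref{lem: decomposition} provides operations $e$ and $r_{i}$ on $BP^{m}(-)$.

For a based map $f: \uBP_{2k+2} \to \uBP_{2k'+2}$, the map $\Omega^{2}f$ is an $H$-map. It induces an $R$-linear map $f_{\sharp}: \cQ^{k} \to \cQ^{k'}$ with $\sigma^{2}f_{\sharp} = f_{*}\sigma^{2}$. If $f$ is multiplication by $v_{i}$, then $f_{\sharp}$ is multiplication by $w_{i}$. For $i > n$ the composite $e\circ v_{i}$ is null, by Lemma \ref{lem: decomposition}.i. So $e_{\sharp}$ kills the multiples of $w_{i}$, and it induces a map
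$$\bar{e}: \cQ(n)^{k} \longrightarrow \cQ^{k}.$$

We show that $\bar{e}$ is a section of the quotient map. Represent an element $q \in \cQ^{k}$ by a class in $\rBP_{*}(Y)$, where $Y \subset \uBP_{2k}$ is a finite based subcomplex. Let $x: \Sigma^{2}Y \to \uBP_{m}$ be adjoint to the inclusion. By Lemma \ref{lem: decomposition}.ii,
$$x = e(x) + \sum_{i > n}v_{i}\,r_{i}(x) \quad \text{in } [\Sigma^{2}Y, \uBP_{m}].$$
The source is a suspension, so a sum of maps induces the sum of the corresponding homomorphisms on homology. Since $\sigma^{2}$ is injective by (\ref{eq: suspensions}), we conclude that
$$q = e_{\sharp}(q) + \sum_{i > n}w_{i}\cdot(r_{i})_{\sharp}(q).$$
Thus $q$ and $e_{\sharp}(q)$ have the same image in $\cQ(n)^{k}$. So $\cQ(n)^{k}$ is a graded direct summand of the free module $\cQ^{k}$, and the claim follows. \qed

\end{document}
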